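\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fluct}{\mathrm{Fluct}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}\ }

\begin{document}
\title{Sharp rigidity and a Szeg\H{o}-type theorem for the circular Riesz gas}
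\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ particles on the circle with repulsion $|x|^{-s}$, $0<s<1$, at any fixed temperature. We prove that a linear statistic, centered and divided by $N^{s/2}$, is tight if and only if its test function belongs to $H^{(1-s)/2}$, and that it is then asymptotically Gaussian. The proof rests on an expansion of the structure factor at every frequency, and on a Wasserstein bound that at least doubles the known exponent of convergence. We also determine the tails of gaps and interval counts up to constants in the exponent, from typical fluctuations to holes and overcrowding.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model}
Fix $s\in(0,1)$ and $\beta>0$. The Riesz kernel on $\dT=\dR/\dZ$ is
\[
g(x)=\lim_{n\to\infty}\Bigl(\sum_{k=-n}^n|x+k|^{-s}-\frac{2n^{1-s}}{1-s}\Bigr).
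\]
Its Fourier coefficients at $k\neq0$ are $c_s|2\pi k|^{s-1}$, with $c_s=2\Gamma(1-s)\sin(\pi s/2)$. For $N\geq2$, the circular Riesz gas is the law $\dP$ of $N$ cyclically ordered points of $\dT$ with density proportional to
\[
\exp\Bigl(-\beta N^{-s}\sum_{i\neq j}g(x_i-x_j)\Bigr).
\]
This is the normalization of Boursier~\cite{Bou21}. We lift the points to an increasing sequence $(x_j)_{j\in\dZ}$ with $x_{j+N}=x_j+1$. Our observables are the gaps, the interval counts and the linear statistics:
\[
Y_k=N(x_k-x_0),\qquad \nu_y=\#\{j\in\dZ:0<Nx_j\leq y\},\qquad \Fluct_N[\xi]=\sum_{j=1}^N\xi(x_j)-N\int_\dT\xi .
\]

\subsection{Fluctuations and the critical Sobolev space}
Linear response predicts that $\Fluct_N[\xi]$ is close to a Gaussian variable of variance $N^s\sigma^2(\xi)$, where
\[
\sigma^2(\xi)=\sum_{k\neq0}S_0(2\pi k)|\hat\xi(k)|^2,\qquad S_0(\theta)=\frac{|\theta|^{1-s}}{2\beta c_s}.
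\]
This quantity is finite exactly on $H^{(1-s)/2}(\dT)$.

The strongest results in this direction are those of~\cite{Bou21}, which we quote in its revised form. Theorem~1 there states that, for small $\ve>0$,
\begin{equation}\label{eq:old rigidity}
\dP(|Y_k-k|\geq k^{s/2+\ve})\leq C\exp(-ck^{\ve/(4s+8)}).
\end{equation}
Theorems~2 and~3 there concern piecewise regular test functions at a scale $\ell$, with finitely many algebraic singularities of order $\alpha<s/2$. With $K=N\ell$, they give the variance up to $O(K^{\max(2s-1,2\alpha)+\ve})$, and a central limit theorem (CLT) in the bounded-Lipschitz distance with rate
\begin{equation}\label{eq:old rate}
K^{\ve+\max((s-1)/2,\,-r)},\qquad r=\frac{2-s}{4+s}\Bigl(\frac s2-\alpha\Bigr).
\end{equation}
We determine the true order of the probability in~\eqref{eq:old rigidity} on the exponential scale, identify the exact class of test functions for the CLT, and improve~\eqref{eq:old rate} to a rate that is attained.

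\subsection{Main results}
The constants $c,C,N_0$ depend only on $s$ and $\beta$, unless we say otherwise. Test functions in the statements below are real-valued.

\subsubsection{Rigidity of gaps and counts}
For integers $1\leq k<N$ and $n\geq0$, set
\[
p_k(y)=\begin{cases}\dP(Y_k\geq y)&\text{if }y\geq k,\\ \dP(Y_k\leq y)&\text{if }0<y<k,\end{cases}
\qquad
q_n(y)=\begin{cases}\dP(\nu_y\geq n)&\text{if }y\leq n,\\ \dP(\nu_y\leq n)&\text{if }y>n,\end{cases}
\]
where $q_n(y)$ is considered for $1\leq y\leq N$.

\begin{theorem}[Optimal rigidity]\label{thm:rigidity}
We have
\[
p_k(y)\leq C\exp\Bigl(-c\frac{(y-k)^2}{y^s}\Bigr),\qquad q_n(y)\leq C\exp\Bigl(-c\frac{(y-n)^2}{y^s}\Bigr).
\]
If $N\geq N_0$, $k,n\leq N/2$ and $y\leq3N/4$, then also
\[
p_k(y)\geq c\exp\Bigl(-C\frac{(y-k)^2}{y^s}\Bigr),\qquad q_n(y)\geq c\exp\Bigl(-C\frac{(y-n)^2}{y^s}\Bigr).
\]
\end{theorem}

Thus $\nu_y$ is sub-Gaussian at scale $y^{s/2}$, the correct power of $k$ in the exponential in~\eqref{eq:old rigidity} is $2\ve$, and a hole of microscopic length $y$ has cost of order $y^{2-s}$.

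\subsubsection{The structure factor}
For $\theta\in\Theta_N:=\frac{2\pi}N\dZ\setminus\{0\}$, let $S_N(\theta)=N^{-1}\dE|\sum_{j=1}^Ne^{\ii\theta Nx_j}|^2$. By rotation invariance,
\begin{equation}\label{eq:spectral}
\Var\Fluct_N[\xi]=N\sum_{k\neq0}S_N(2\pi k/N)|\hat\xi(k)|^2,\qquad \xi\in L^2(\dT).
\end{equation}

\begin{theorem}[Structure factor]\label{thm:structure}
For all $N\geq2$ and $\theta\in\Theta_N$,
\begin{equation}\label{eq:structure}
c\min(|\theta|,1)^{1-s}\leq S_N(\theta)\leq C\min(|\theta|,1)^{1-s},\qquad |S_N(\theta)-S_0(\theta)|\leq C|\theta|^{2-2s}.
\end{equation}
Consequently, for every $\xi\in H^{(1-s)/2}(\dT)$,
\begin{equation}\label{eq:variance}
\bigl|N^{-s}\Var\Fluct_N[\xi]-\sigma^2(\xi)\bigr|\leq C\sum_{k\neq0}\min(|k|/N,1)^{1-s}|k|^{1-s}|\hat\xi(k)|^2 .
\end{equation}
\end{theorem}

By~\cite[Theorem~3]{Bou22}, the points $Nx_j$ converge, in total variation on bounded windows, to a stationary process $\mathrm{Riesz}_{s,\beta}$. The next statement confirms the behavior anticipated by Lachi\`eze-Rey~\cite[Section~4.4]{LR26}.

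\begin{corollary}\label{cor:infinite}
The spectral measure of $\mathrm{Riesz}_{s,\beta}$ has a density, which satisfies the bounds~\eqref{eq:structure} almost everywhere.
\end{corollary}

\subsubsection{Central limit theorem}

\begin{theorem}[Szeg\H{o}-type theorem]\label{thm:CLT}
Let $\xi:\dT\to\dR$ be measurable. There exist constants $m_N$ such that $N^{-s/2}(\sum_{j=1}^N\xi(x_j)-m_N)$ is tight if and only if $\xi\in H^{(1-s)/2}(\dT)$. In that case, $N^{-s/2}\Fluct_N[\xi]$ converges in law to $\cN(0,\sigma^2(\xi))$, and its variance converges to $\sigma^2(\xi)$.
\end{theorem}

Both directions use the following bound, in which $W_1$ is the Wasserstein distance and
\[
\sigma^2_{\leq N}(\xi)=\sum_{0<|k|\leq N}S_0(2\pi k)|\hat\xi(k)|^2,\qquad \ve_\xi(M)^2=M^{1-s}\sum_{|k|>M}|\hat\xi(k)|^2\quad(M>0).
\]

\begin{theorem}[Rate of convergence]\label{thm:rate}
For all $N\geq2$ and $\xi\in L^2(\dT)$,
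\[
W_1\bigl(N^{-s/2}\Fluct_N[\xi],\,\cN(0,\sigma^2_{\leq N}(\xi))\bigr)\leq C\sum_{n\geq0}2^{-(1-s)n}\ve_\xi(2^{-n}N).
\]
\end{theorem}

\subsubsection{Examples}

\begin{corollary}[Singular test functions at all scales]\label{cor:rates}
Let $\alpha<s/2$, $1/N\leq\ell\leq1$ and $K=N\ell$. Suppose that $\xi\in L^2(\dT)$ satisfies
\begin{equation}\label{eq:class}
\sum_{|k|>M}|\hat\xi(k)|^2\leq\ell(1+\ell M)^{2\alpha-1}\qquad\text{for all }M>0.
\end{equation}
Then, with $C$ depending also on $\alpha$,
\begin{align*}
\bigl|\Var\Fluct_N[\xi]-N^s\sigma^2(\xi)\bigr|&\leq CK^{\max(2s-1,\,2\alpha)},\\
W_1\bigl(K^{-s/2}\Fluct_N[\xi],\,\cN(0,\ell^{-s}\sigma^2(\xi))\bigr)&\leq CK^{\max(s-1,\,\alpha-s/2)}.
\end{align*}
Each bound must be multiplied by $\log(2K)$ when the two entries of its maximum coincide.
\end{corollary}

Up to a constant factor, \eqref{eq:class} holds with $\alpha=0$ for the indicator of an arc of length $\ell$. It holds for all test functions of~\cite{Bou21}, after an arbitrarily small increase of $\alpha$, by the Fourier bound in the proof of~\cite[Lemma~5.4]{Bou21}. Since $2r<s/2-\alpha$, our exponent is at least twice that of~\eqref{eq:old rate}, in a stronger distance.

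For an arc and $s<2/3$, the rate is $K^{-s/2}$. It cannot be improved, because counts are integers. The other exponent is also attained.

\begin{proposition}\label{prop:sharp}
Let $\xi(x)=\cos(2\pi x)$. There exists $\beta_0(s)$ such that, for $\beta\geq\beta_0(s)$ and $N\geq N_0$,
\[
\Var\Fluct_N[\xi]-N^s\sigma^2(\xi)\geq cN^{2s-1},\qquad W_1\bigl(N^{-s/2}\Fluct_N[\xi],\cN(0,\sigma^2(\xi))\bigr)\geq cN^{s-1}.
\]
\end{proposition}

In particular, the power $2-2s$ in~\eqref{eq:structure} is optimal for these $\beta$. We do not prove sharpness of the rate for every pair $(\alpha,\beta)$, and we do not identify the best constants in Theorem~\ref{thm:rigidity}.

\begin{corollary}[Mesoscopic and borderline statistics]\label{cor:examples}\
\begin{enumerate}
\item Let $\xi_0\in H^{(1-s)/2}(\dR)$ have compact support in $(-1/2,1/2)$. If $\ell_N\to0$ and $N\ell_N\to\infty$, then $(N\ell_N)^{-s/2}\Fluct_N[\xi_0(\cdot/\ell_N)]$ converges in law to a centered Gaussian variable of variance $\sigma_0^2(\xi_0)=\int_\dR S_0(2\pi\eta)|\hat\xi_0(\eta)|^2\dd\eta$.
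\item If $\xi(x)=|x|^{-s/2}$ on $[-1/2,1/2]$, then $(N^s\log N)^{-1/2}\Fluct_N[\xi]$ converges in law to $\cN(0,c_{s/2}^2/(2\pi\beta c_s))$.
\end{enumerate}
\end{corollary}

\subsection{Related results}
\subsubsection{Regularity of test functions}
For the circular unitary ensemble, the CLT holds on all of $H^{1/2}$, in line with the strong Szeg\H{o} theorem~\cite{DE01}. For log-gases at general $\beta$, see~\cite{FTW19} for $W^{1,p}$ functions on the circle and~\cite{Zha26} for $H^{1/2+\ve}$ functions in the bulk of the Gaussian ensemble. Peilen and Serfaty~\cite{PS25} treat smooth statistics of confined Riesz gases. Lachi\`eze-Rey~\cite{LR26} deduces from~\cite{Bou21} variance bounds for irregular kernels. These control averages of $S_N$, whereas a variance bound on the whole critical space is equivalent to a pointwise bound on $S_N$.

\subsubsection{Convexity}
The use of convexity and block averages for rigidity goes back to~\cite{BEY14}, and was brought to this model in~\cite{Bou21}. We use instead the two-set form of concentration under uniform convexity~\cite{GM87,Mau91,BL00}. Bounding the Brascamp--Lieb form by an electrical flow is an idea found in~\cite{MP22}. Pei~\cite{Pei26} applies it to linear functions of the gaps of Riesz gases with $-1<s<0$.

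\subsubsection{Transport and Stein's method}
The transport is Johansson's~\cite{Joh98}, in the form given in~\cite{Bou21}. From that paper we also take the variance identity in the proof of Theorem~\ref{thm:structure} and the size-biasing argument that relates gaps to counts. Our Lemma~\ref{lem:hessian} upgrades its Lemma~B.1 from a mean to an $L^1$ estimate. The lower bound on $S_N$ is an instance of Mermin's inequality~\cite{Mer68}. Stein's method gives rates for $\beta$-ensembles in~\cite{LLW19,AHMP24}. Our interpolation is in the spirit of Lindeberg's method and of infinitesimal exchangeable pairs~\cite{Mec08}.

\subsection{Outline of the main proofs}
\begin{itemize}[leftmargin=*]
\item \emph{Rigidity.} We compare a configuration having an atypical gap with a typical one. At some dyadic scale, many pair distances must differ, so the midpoint of the two configurations has much lower energy. The Pr\'ekopa--Leindler inequality turns this into a tail bound.
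\item \emph{Oscillating sums.} The main estimate is that $\sum_je^{\ii\theta Nx_j}\phi_j$ has size $\sqrt N$ when $\phi_j$ is a local observable. The phases stay coherent over about $|\theta|^{-2/s}$ labels. Below this length, the Brascamp--Lieb inequality gives a recursion that closes. Beyond it, repeated integration by parts decorrelates the blocks. The error left by the transport is a convergent series of such sums, which yields Theorem~\ref{thm:structure}.
\item \emph{Gaussian approximation.} We smooth $\xi$ by the heat flow and replace the lost variance by Gaussian noise. Two integrations by parts then make the transport error appear squared, which accounts for the doubled exponent.
\item \emph{Necessity.} A discrete integration by parts shows that tightness forces a modulus of continuity on $\xi$. This is enough for Theorem~\ref{thm:rate} to apply.
\end{itemize}

\subsection{Structure of the paper}
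Section~\ref{sec:prelim} sets up the tools. Sections~\ref{sec:rigidity}, \ref{sec:variance} and~\ref{sec:CLT} prove Theorems~\ref{thm:rigidity}, \ref{thm:structure} and~\ref{thm:rate}. Section~\ref{sec:optimal} completes the proof of Theorem~\ref{thm:CLT} and proves Proposition~\ref{prop:sharp}.

\subsection{Notation}
We set $a=(1-s)/2$ and $\dT_N=\dR/N\dZ$. The norm $\|\cdot\|_p$ is that of $L^p(\dP)$, and $\|\cdot\|_{L^p}$ refers to Lebesgue measure on $\dT_N$. For $\xi=\sum_\theta\hat\xi(\theta)e_\theta$ on $\dT_N$, where $e_\theta(x)=e^{\ii\theta x}$, we write $|\xi|_\gamma^2=N\sum_{\theta\in\Theta_N}|\theta|^{2\gamma}|\hat\xi(\theta)|^2$. The symbol $\sum_{j,k}$ stands for $\sum_{j=1}^N\sum_{k\geq1}$. Finally, $Z$ is an independent standard Gaussian variable.

\section{Preliminaries}\label{sec:prelim}

\subsection{Microscopic coordinates}
Let $z_j=Nx_j$, $Y_{j,k}=z_{j+k}-z_j$ and $V(y)=2\beta y^{-s}$. Expanding $g$ shows that $\dP$ has density proportional to $e^{-H}$, where
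\[
H=\sum_{j,k}\bigl(V(Y_{j,k})-V(k)\bigr).
\]
The series converges because $|Y_{j,k}-k|\leq N$. The law of the gaps $(Y_{j,1})_{1\leq j\leq N}$ lives on a simplex and is invariant under cyclic shifts. Hence $Y_{j,k}$ has the law of $Y_k$, and $\dE Y_k=k$. Each $z_j$ is uniform on $\dT_N$ and independent of the gaps, so that
\begin{equation}\label{eq:rotation}
\dE\sum_{j=1}^N\varphi(z_j,Y_{j,k})=\int_0^N\dE\,\varphi(x,Y_k)\dd x .
\end{equation}
For an $N$-periodic real sequence $u$, let $\partial_u=\sum_{j=1}^Nu_j\partial_{z_j}$. The Hessian of $H$ is
\[
\cQ(u):=\partial_u^2H=\sum_{j,k}V''(Y_{j,k})(u_{j+k}-u_j)^2 .
\]
The density vanishes to infinite order at collisions. The functions that we differentiate have at most polynomial singularities there, so integrations by parts produce no boundary terms.

\subsection{Two consequences of convexity}
Primes will denote the quantities attached to a second configuration $z'$.

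\begin{lemma}\label{lem:PL}
For Borel sets $\mathcal A,\mathcal B$ of gap configurations, $\dP(\mathcal A)\dP(\mathcal B)\leq\exp(-c\inf_{\mathcal A\times\mathcal B}\Delta)$, where
\[
\Delta(z,z')=\sum_{j,k}\min(Y_{j,k},Y'_{j,k})^{-s}\Bigl(\frac{Y_{j,k}-Y'_{j,k}}{\max(Y_{j,k},Y'_{j,k})}\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
The function $y\mapsto\frac12(V(y)+V(1))-V(\frac{y+1}2)$ increases on $[1,\infty)$ and vanishes exactly to order two at $1$. It is therefore at least $c(1-1/y)^2$ there. By homogeneity,
\[
H\bigl(\tfrac12(z+z')\bigr)\leq\tfrac12(H(z)+H(z'))-c\Delta(z,z').
\]
The Pr\'ekopa--Leindler inequality~\cite{BL00} states that $\int h\geq(\int f_1\int f_2)^{1/2}$ for nonnegative functions satisfying $h(\frac12(z+z'))\geq(f_1(z)f_2(z'))^{1/2}$. Apply it on the simplex with $f_1=\mathbf 1_{\mathcal A}e^{-H}$, $f_2=\mathbf 1_{\mathcal B}e^{-H}$ and $h=e^{-H-c\inf\Delta}$.
\end{proof}

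\begin{lemma}\label{lem:BL}
Let $\Phi$ be a smooth complex function of the gaps, with polynomial singularities at most. Set $\Gamma(\Phi)=\sup_u|\partial_u\Phi|^2/\cQ(u)$, the supremum being over nonconstant $u$. Then
\[
\|\Phi\|_4^2\leq|\dE\Phi|^2+6\|\Gamma(\Phi)\|_2 .
\]
\end{lemma}

\begin{proof}
For real $\Phi$, the Brascamp--Lieb inequality on a convex domain reads $\Var\Phi\leq\dE\Gamma(\Phi)$; see~\cite{BL76} and~\cite[Proposition~2.1]{BL00}. For complex $\Phi$, we get $\|\Phi\|_2^2\leq|\dE\Phi|^2+2\dE\Gamma(\Phi)$. Applying the real case to $|\Phi|^2$ gives $\|\Phi\|_4^4\leq\|\Phi\|_2^4+4\|\Phi\|_4^2\|\Gamma(\Phi)\|_2$. Divide by $\|\Phi\|_4^2\geq\|\Phi\|_2^2$.
\end{proof}

\subsection{Transport}
For $\xi$ on $\dT_N$, set
\[
F[\xi]=\sum_{j=1}^N\xi(z_j)-\int_0^N\xi,\qquad \Sigma^2(\xi)=N\sum_{\theta\in\Theta_N}S_0(\theta)|\hat\xi(\theta)|^2 .
\]
For a trigonometric polynomial $\psi$, set $D_\psi=\sum_{j=1}^N\psi(z_j)\partial_{z_j}$ and
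\[
G[\psi]=\sum_{j,k}V'(Y_{j,k})\bigl(\psi(z_{j+k})-\psi(z_j)\bigr)-\sum_{j=1}^N\psi'(z_j).
\]
For real $\psi$, we write $\cQ(\psi)$ for $\cQ$ evaluated at the sequence $(\psi(z_j))_j$. Integration by parts and direct differentiation give
\begin{equation}\label{eq:ibp}
\dE[G[\psi]\Phi]=\dE[D_\psi\Phi],\qquad D_\psi G[\psi]=\cQ(\psi)+G[\psi\psi']+\sum_{j=1}^N\psi'(z_j)^2 .
\end{equation}
Integrating by parts twice in $y$, we also have
\[
\kappa(\theta):=\int_0^\infty V''(y)|e^{\ii\theta y}-1|^2\dd y=2\theta^2\int_0^\infty V(y)\cos(\theta y)\dd y=\frac{\theta^2}{S_0(\theta)} .
\]
The \emph{transport} of $\xi$ is the mean-zero function $\psi$ with $\hat\psi(\theta)=\ii\theta\hat\xi(\theta)/\kappa(\theta)$. For real $\xi$, it satisfies
\begin{equation}\label{eq:transport}
\widehat{\psi'}=-S_0\hat\xi,\qquad \int_0^N\psi\xi'=N\sum_{\theta\in\Theta_N}\kappa(\theta)|\hat\psi(\theta)|^2=\Sigma^2(\xi).
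\end{equation}

\section{Optimal rigidity}\label{sec:rigidity}

\subsection{Upper bounds}

\begin{lemma}\label{lem:tail}
For all $k\geq1$ and $t\geq0$, we have $\dP(|Y_k-k|\geq t)\leq C\exp(-ct^2/(k+t)^s)$.
\end{lemma}

\begin{proof}
By periodicity and passage to the complementary arc, we may assume $1\leq k\leq N/2$. Let $M$ be a median of $Y_k$. It is enough to prove the bound for $|Y_k-M|$, since integrating that bound gives $|M-k|\leq Ck^{s/2}$. We may also assume $64\leq t\leq N$. Fix a sign and let $\mathcal A=\{\pm(Y_k-M)\geq t\}$. Put $(p,q)=(0,k)$ for the sign $+$, and $(p,q)=(k,0)$ for the sign $-$.

\step{Step 1: a typical event}
Let $m=\lfloor t/64\rfloor$, let $n_*\geq0$ be the least integer with $2^{n_*}m\geq k$, and let $w=2^{n_*}m$. Then $w\leq\min(N,2k+t)$. Consider the blocks of labels $I_n=(p-2^nm,p]$ and $I_n'=[q,q+2^nm)$, listed in the order
\[
I_0,\ I_1,\ \ldots,\ I_{n_*},\ I'_{n_*},\ \ldots,\ I_1',\ I_0' .
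\]
A \emph{link} $e$ is a pair of consecutive blocks in this list. Let $r_e\geq m$ be the size of its smaller block, and let $\pi_e=(r_e/w)^{s/5}$. Then $\sum_e\pi_e\leq C$, and the labels of $e$ lie in an interval of length $3r_e$. Let $\mathcal B$ be the event on which:
\begin{itemize}
\item $\pm(Y_k-M)\leq0$, $Y_{p-m,m}\leq t/4$ and $Y_{q,m}\leq t/4$;
\item for each link $e$, the particles with labels in $e$ lie within distance $R_e=C_1r_e/\pi_e$ of each other.
\end{itemize}
Since $\dE Y_n=n$, Markov's inequality gives $\dP(\mathcal B)\geq1/4$ if $C_1$ is large enough.

\step{Step 2: a lower bound on $\Delta$}
Let $z\in\mathcal A$, $z'\in\mathcal B$ and $d_j=z_j-z_j'$. Then $d_q-d_p\geq t$. Since the particles are ordered, $d_j\geq d_q-t/4$ on $I_0'$ and $d_j\leq d_p+t/4$ on $I_0$. Choose a median of $d$ on each block. The first and last medians differ by at least $t/2$, so some link $e=(I,I')$ has medians differing by at least $ct\pi_e$.

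At least $r_e^2/4$ pairs $(i,j)\in I\times I'$ then satisfy $|d_i-d_j|\geq ct\pi_e$, and all of them satisfy $|z_i'-z_j'|\leq R_e$. As $|I|\leq N$, each term of $\Delta$ corresponds to at most two such pairs. Using $t\leq Cr_e$ and $(4+s)/5\leq1$, we obtain
\[
\Delta(z,z')\geq c\,r_e^2R_e^{-s}\min(1,t\pi_e/R_e)^2\geq c\,t^2r_e^{-s}\pi_e^{4+s}\geq c\,t^2w^{-s}.
\]
Lemma~\ref{lem:PL} concludes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:rigidity}]
Lemma~\ref{lem:tail} bounds $p_k(y)$ when $y\geq k/12$. Let $y<k/12$, and put $m=\lfloor k/3\rfloor$, $\mathcal A=\{Y_k\leq y\}$ and $\mathcal B=\{Y_{m,k-2m}\geq k/6\}$. Lemma~\ref{lem:tail} gives $\dE Y_n^2\leq Cn^2$, so $\dP(\mathcal B)\geq c$ by the Paley--Zygmund inequality. Let $z\in\mathcal A$ and $z'\in\mathcal B$. For $0\leq i\leq m$ and $k-m\leq j\leq k$, we have $z_j-z_i\leq y$ and $z_j'-z_i'\geq2y$. Hence $\Delta\geq ck^2y^{-s}$, and Lemma~\ref{lem:PL} gives the bound on $p_k(y)$.

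Next, let $J$ be defined by $z_J\leq0<z_{J+1}$. Given the gaps, $J\equiv j$ modulo $N$ with probability $Y_{j,1}/N$. If $(\mathcal A_j)$ are the cyclic shifts of an event depending on the gaps, it follows that $\dP(\mathcal A_J)=\dE[Y_1\mathbf 1_{\mathcal A_0}]\leq C\dP(\mathcal A_0)^{1/2}$. Now $\nu_y\geq k+1$ implies $Y_{J+1,k}\leq y$, and $\nu_y\leq k-1$ implies $Y_{J,k}\geq y$. Therefore
\begin{equation}\label{eq:duality}
\dP(\nu_y\geq k+1)\leq C\dP(Y_k\leq y)^{1/2},\qquad \dP(\nu_y\leq k-1)\leq C\dP(Y_k\geq y)^{1/2}.
\end{equation}
This gives the bound on $q_n(y)$ when $|y-n|>1$ and $n\leq N$. In the other cases it is trivial.
\end{proof}

We record the following consequences, valid for all $p\geq1$, $k\geq1$ and $y>0$:
\begin{equation}\label{eq:moments}
\|Y_k-k\|_p\leq C_pk^{s/2},\qquad \|Y_k\|_p\leq C_pk,\qquad \|Y_k^{-1}\|_p\leq C_pk^{-1},\qquad \|\nu_y-y\|_1\leq Cy^{s/2}.
\end{equation}
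The third follows from the case $k=1$ by Jensen's inequality. The fourth uses $\nu_{y+N}=\nu_y+N$, and $\dE\nu_y=y$ when $y\leq1$.

\subsection{Lower bounds}

\begin{lemma}\label{lem:dilation}
Let $\ell\in[1/2,3N/4]$ and $y\in(0,3N/4]$. If $E\subset\dZ$ satisfies $\dP(\nu_\ell\in E)\geq1/2$, then $\dP(\nu_y\in E)\geq\frac14\exp(-C(y-\ell)^2/y^s)$.
\end{lemma}

\begin{proof}
Put $t=|y-\ell|$ and $w=\max(y,\ell)$. Let $T$ be the increasing map with $T(x+N)=T(x)+N$ that sends $[0,\ell]$ and $[\ell,N]$ affinely onto $[0,y]$ and $[y,N]$. The law $\dP'$ of $(T(z_j))_j$ satisfies $\dP'(\nu_y\in E)\geq1/2$. Its relative entropy $\mathrm{Ent}$ with respect to $\dP$ obeys $\dP'(\mathcal A)\log(1/\dP(\mathcal A))\leq\mathrm{Ent}+\log2$ for every event $\mathcal A$. So it suffices to prove that $\mathrm{Ent}\leq Ct^2y^{-s}$.

Let $b(q)=q^{-s}-1+s(q-1)$ and $q(x,r)=(T(x+r)-T(x))/r$. The function $q(\cdot,r)$ has mean one. A change of variables and~\eqref{eq:rotation} therefore give
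\[
\mathrm{Ent}=\sum_{k\geq1}\dE\Bigl[V(Y_k)\int_0^Nb(q(x,Y_k))\dd x\Bigr]+\int_0^N(T'-1-\log T').
\]
The function $b$ is convex, dominates $s(q-1-\log q)$, and is at most $C(q-1)^2q^{-s}\max(q,1)^{s-1}$. The slope of $T$ on $[\ell,N]$ lies in $[1/4,4]$. By Jensen's inequality,
\[
\int_0^Nb(q(x,r))\dd x\leq\int_0^Nb(T')\leq Ct^2y^{-s}w^{s-1}.
\]
For $r\geq2w$, we have $|q-1|\leq t/r\leq1/2$ and $\int_0^N|q-1|\dd x\leq2t$, so the left-hand side is also at most $Ct^2/r$. By~\eqref{eq:moments} and $w\geq1/2$,
\[
\mathrm{Ent}\leq Ct^2y^{-s}w^{s-1}\Bigl(1+\sum_{k\geq1}k^{-s}\min(1,w/k)\Bigr)\leq Ct^2y^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rigidity}]
Let $1\leq m\leq N/2+1$ be an integer. Set $\ell_+=m+C_0m^{s/2}$ and $\ell_-=\max(m-C_0m^{s/2},m/2)$. The upper bound on $q_n$ gives $\Var\nu_\ell\leq C\ell^s$ for $\ell\geq1$. For large $C_0$, the inequalities of Chebyshev and Markov thus give $\dP(\nu_{\ell_+}\geq m)\geq1/2$ and $\dP(\nu_{\ell_-}<m)\geq1/2$. For $N\geq N_0$, Lemma~\ref{lem:dilation} applies and yields
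\[
\min\bigl(\dP(\nu_y\geq m),\dP(\nu_y<m)\bigr)\geq\tfrac14\exp\bigl(-C((y-m)^2+m^s)/y^s\bigr).
\]
If $l\in\{m-1,m\}$ and $\max(y,l)\geq1$, then $((y-m)^2+m^s)/y^s\leq C+C(y-l)^2/y^s$. To see this, treat separately the cases $y\geq\max(l,1)/2$ and $y<l/2$. Taking $l=n$ gives the bound on $q_n(y)$. Taking $l=k$ and using~\eqref{eq:duality} gives the bound on $p_k(y)$.
\end{proof}

\section{Variance of linear statistics}\label{sec:variance}

\subsection{Oscillating sums of local observables}
Fix $\theta\in\Theta_N$, $k\geq1$ and a smooth function $\phi:(0,\infty)\to\mathbb C$ whose derivatives grow at most polynomially at $0$. For an interval $I$ of $n\leq N$ labels, set
\[
T_I=\sum_{j\in I}e^{\ii\theta z_j}\phi(Y_{j,k}),\qquad \tau_n=\|T_I\|_4^2,\qquad A=\sqrt k\,\|\phi(Y_k)\|_8+k\|\phi'(Y_k)\|_8 .
\]
By cyclic symmetry, $\tau_n$ depends on $I$ only through $n$.

\begin{proposition}\label{prop:key}
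We have $\|T_{[1,N]}\|_2\leq CA\sqrt N$, where $C$ does not depend on $\theta$, $k$, $\phi$ or $N$.
\end{proposition}

The proof combines an estimate for short blocks with an estimate for distant blocks.

\begin{lemma}[Short blocks]\label{lem:short}
There exists $\ve=\ve(s,\beta)\in(0,1)$ with the following property. If $|\theta|\leq\ve$ and $n\leq\min(N,4\ve|\theta|^{-2/s})$, then $\tau_n\leq CA^2(n+\theta^{-2})$. If moreover $n=N$, then $\tau_N\leq CA^2N$.
\end{lemma}

\begin{proof}
Let $I=[l,l+n)$, and write $\bar u_I$ for the average of a sequence $u$ on $I$. We apply Lemma~\ref{lem:BL} to $\Phi=e^{-\ii\theta\bar z_I}T_I$, which is a function of the gaps. The constants $C$ in Steps 1--3 do not depend on $\ve$.

\step{Step 1: the mean}
Let $\mu_j=\dE[e^{\ii\theta(z_j-\bar z_I)}\phi(Y_{j,k})]$. We have $\bar z_{I+1}=\bar z_I+Y_{l,n}/n$. Shifting all labels by one therefore gives
\[
|\mu_j-e^{-\ii\theta}\mu_{j+1}|\leq|\theta|A\|Y_n/n-1\|_2 .
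\]
Summing over $j\in I$, we find
\[
|1-e^{-\ii\theta}|\,|\dE\Phi|\leq|\mu_{l+n}-\mu_l|+|\theta|A\|Y_n-n\|_2 .
\]
The right-hand side is at most $CA$ by~\eqref{eq:moments}, and it vanishes when $n=N$. Hence $|\dE\Phi|\leq CA\min(n,|\theta|^{-1})$, and $\dE\Phi=0$ if $n=N$.

\step{Step 2: the gradient}
We have
\begin{equation}\label{eq:gradient}
e^{\ii\theta\bar z_I}\partial_u\Phi=\sum_{j\in I}e^{\ii\theta z_j}\phi'(Y_{j,k})(u_{j+k}-u_j)+\ii\theta\sum_{j\in I}e^{\ii\theta z_j}\phi(Y_{j,k})(u_j-\bar u_I).
\end{equation}
In the first sum, split $u_{j+k}-u_j$ into $k$ unit increments. Modulo $N$, each increment occurs at most $k$ times. By Cauchy--Schwarz, the squared modulus of this sum is at most $\Gamma_1\cQ(u)$, where
\[
\Gamma_1=k\sum_{j\in I}|\phi'(Y_{j,k})|^2\sum_{i=j}^{j+k-1}V''(Y_{i,1})^{-1},\qquad \|\Gamma_1\|_2\leq CnA^2 .
\]

For the second sum, cut $I$ into two intervals whose sizes differ by at most one, and repeat until only singletons remain. Let $\mathcal T$ be the family of proper subintervals so obtained. Each $B\in\mathcal T$ has a parent $B^+$, with $\frac32|B|\leq|B^+|\leq3|B|$, and a sibling $B'=B^+\setminus B$. Telescoping gives
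\[
\sum_{j\in I}e^{\ii\theta z_j}\phi(Y_{j,k})(u_j-\bar u_I)=\sum_{B\in\mathcal T}T_B\,(\bar u_B-\bar u_{B^+}).
\]
Let $L_B$ be the diameter of $\{z_j:j\in B^+\}$. Let $\cQ_B(u)$ be the part of $\cQ(u)$ that comes from the pairs with one label in $B$ and one in $B'$. Then $\sum_B\cQ_B\leq2\cQ$, and
\[
|\bar u_B-\bar u_{B^+}|^2\leq\frac1{|B||B'|}\sum_{i\in B,\,j\in B'}(u_i-u_j)^2\leq C|B|^{-2}L_B^{s+2}\cQ_B(u).
\]
The squared modulus of the last term of~\eqref{eq:gradient} is thus at most $\Gamma_2\cQ(u)$, where
\[
\Gamma_2=C\theta^2\sum_{B\in\mathcal T}|B|^{-2}L_B^{s+2}|T_B|^2 .
\]
By Lemma~\ref{lem:tail}, $\dP(L_B>6|B|)\leq Ce^{-c|B|}$. On this event we use $\|T_B\|_8\leq|B|A$ and H\"older's inequality. This gives $\|L_B^{s+2}|T_B|^2\|_2\leq C|B|^{s+2}\tau_{|B|}+CA^2$. Since $\mathcal T$ has at most $2n$ elements, Lemma~\ref{lem:BL} yields
\begin{equation}\label{eq:recursion}
\tau_n\leq|\dE\Phi|^2+CnA^2+C\theta^2\sum_{B\in\mathcal T}|B|^s\tau_{|B|}.
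\end{equation}

\step{Step 3: induction on $n$}
Suppose that $\tau_r\leq C_1A^2(r+\min(r,|\theta|^{-1})^2)$ for all $r<n$. Each label lies in at most two members of $\mathcal T$ with size in a given dyadic range $[2^i,2^{i+1})$. The last term of~\eqref{eq:recursion} is therefore at most
\[
CC_1A^2n\,\theta^2\sum_{r=2^i\leq n}r^s\bigl(1+\min(r,\theta^{-2}/r)\bigr)\leq CC_1A^2n\bigl(\theta^2n^s+|\theta|^{1-s}\bigr)\leq CC_1A^2n(\ve^s+\ve^{1-s}).
\]
Choose $\ve$ so that this is at most $C_1A^2n/2$, and then choose $C_1$ large. By Step 1, the hypothesis holds for $r=n$, which closes the induction. If $n=N$, then $\dE\Phi=0$, and~\eqref{eq:recursion} gives the second assertion.
\end{proof}

\begin{lemma}[Distant blocks]\label{lem:far}
Suppose that $I+[0,k]$ and $I'+[0,k]$ are at distance at least $D\geq1$ in $\dZ/N\dZ$. For every integer $m\geq1$,
\[
\bigl|\dE[T_I\overline{T_{I'}}]\bigr|\leq C_m(|\theta|D^{s/2})^{-m}\|T_I\|_4\|T_{I'}\|_4 .
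\]
\end{lemma}

\begin{proof}
Let $u_j=(1-\dist(j,I+[0,k])/D)_+$, with the distance taken in $\dZ/N\dZ$. Then $\partial_uT_I=\ii\theta T_I$ and $\partial_uT_{I'}=0$. Integrating by parts $m$ times, we get
\[
(\ii\theta)^m\dE[T_I\overline{T_{I'}}]=\dE[T_I\overline{T_{I'}}P_m],\qquad P_m=(-1)^me^H\partial_u^me^{-H}.
\]
Here $P_m$ is a linear combination of products $H_{n_1}\cdots H_{n_r}$, where $H_n=\partial_u^nH$ and $n_1+\dots+n_r=m$. By H\"older's inequality, it remains to show that $\|H_n\|_p\leq C_{n,p}D^{-ns/2}$ for all $n$ and $p$.

For $h\geq1$, we have $|u_{j+h}-u_j|\leq\min(h/D,1)$ and $\sum_{j=1}^N|u_{j+h}-u_j|\leq2h$. For $n\geq2$, \eqref{eq:moments} then gives
\[
\|H_n\|_p\leq C_{n,p}\sum_{h\geq1}h^{1-s-n}\min(h/D,1)^{n-1}\leq C_{n,p}D^{2-s-n}\leq C_{n,p}D^{-ns/2}.
\]
For $n=1$ and integer $p$, integration by parts gives $\dE H_1^{2p}=(2p-1)\dE[H_1^{2p-2}H_2]$. Hence $\|H_1\|_{2p}^2\leq(2p-1)\|H_2\|_p\leq C_pD^{-s}$.
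\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
If $k\geq N$, the triangle inequality suffices. Let $k<N$, and let $\ell$ be an integer with $k\leq\ell\leq N$ and $|\theta|\ell^{s/2}\geq\ve$. Partition $\dZ/N\dZ$ into intervals with sizes in $[\ell,2\ell]$. Two of them that are $d\geq3$ steps apart in the cyclic order satisfy the hypothesis of Lemma~\ref{lem:far} with $D=(d-2)\ell$. Take $m\geq4/s$, and use Cauchy--Schwarz for $d\leq2$. We obtain
\begin{equation}\label{eq:blocks}
\|T_{[1,N]}\|_2^2\leq C\frac N\ell\max_{n\leq\min(2\ell,N)}\tau_n .
\end{equation}
Let $L=\ve|\theta|^{-2/s}$. If $|\theta|>\ve$ or $k\geq L$, take $\ell=k$ in~\eqref{eq:blocks} and use $\tau_n\leq n^2A^2/k$. Otherwise, Lemma~\ref{lem:short} applies. If $N\leq4L$, its second assertion is the claim. If $N>4L$, take $\ell=\lceil L\rceil$ in~\eqref{eq:blocks}, and use its first assertion together with $\theta^{-2}\leq|\theta|^{-2/s}\leq C\ell$.
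\end{proof}

The choice $\phi=1$, $k=1$ shows that $\rho_\theta:=\sum_{j=1}^Ne^{\ii\theta z_j}$ satisfies $\|\rho_\theta\|_2\leq C\sqrt N$. In other words, $S_N\leq C$.

\subsection{The loop equation term}

\begin{proposition}\label{prop:loop}
If $\xi$ is a trigonometric polynomial on $\dT_N$ with transport $\psi$, then
\[
\|F[\xi]-G[\psi]\|_2\leq C\|\psi'\|_{L^2}.
\]
\end{proposition}

\begin{proof}
Let $\theta\in\Theta_N$. For $k\geq1$, define
\[
\phi_k(y)=(e^{\ii\theta y}-1)(V'(y)-V'(k))-V''(k)(e^{\ii\theta k}-1)\frac{e^{\ii\theta(y-k)}-1}{\ii\theta}.
\]
Relabeling gives $\sum_{j=1}^Ne^{\ii\theta z_j}e^{\ii\theta Y_{j,k}}=\rho_\theta$. This leads to the exact identity
\begin{equation}\label{eq:loop identity}
G[e_\theta]=\frac{\rho_\theta}{\ii\theta}\sum_{k\geq1}V''(k)|e^{\ii\theta k}-1|^2-\ii\theta\rho_\theta+\sum_{j,k}e^{\ii\theta z_j}\phi_k(Y_{j,k}).
\end{equation}
We have $\phi_k(k)=0$ and
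\[
\phi_k'(y)=\ii\theta e^{\ii\theta y}(V'(y)-V'(k))+(e^{\ii\theta y}-1)(V''(y)-V''(k))+V''(k)(e^{\ii\theta(y-k)}-1).
\]
Hence $|\phi_k'(y)|\leq C|\theta||y-k|\min(y,k)^{-s-2}$ and $|\phi_k(y)|\leq C|\theta||y-k|^2\min(y,k)^{-s-2}$. By~\eqref{eq:moments},
\[
\sqrt k\,\|\phi_k(Y_k)\|_8+k\|\phi_k'(Y_k)\|_8\leq C|\theta|(k^{-3/2}+k^{-1-s/2}).
\]
This is summable in $k$. By Proposition~\ref{prop:key}, the last term of~\eqref{eq:loop identity} has norm at most $C|\theta|\sqrt N$.

The function $V''(y)|e^{\ii\theta y}-1|^2$ is $O(\theta^2y^{-s})$, and its derivative is $O(\theta^2y^{-s-1})$. The first series in~\eqref{eq:loop identity} thus equals $\kappa(\theta)+O(\theta^2)$. Since $\|\rho_\theta\|_2\leq C\sqrt N$, we conclude that
\[
G[e_\theta]=\frac{\kappa(\theta)}{\ii\theta}\rho_\theta+\mathcal R_\theta,\qquad\|\mathcal R_\theta\|_2\leq C|\theta|\sqrt N .
\]
Therefore $G[\psi]-F[\xi]=\sum_\theta\hat\psi(\theta)\mathcal R_\theta$. A rotation by $\omega$ multiplies $\mathcal R_\theta$ by $e^{\ii\theta\omega}$, so the terms of this sum are orthogonal. The claim follows from Parseval's identity.
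\end{proof}

\subsection{The Hessian along a transport}

\begin{lemma}\label{lem:hessian}
If $\xi$ is a real trigonometric polynomial on $\dT_N$ with transport $\psi$, then
\[
\|\cQ(\psi)-\Sigma^2(\xi)\|_1\leq C\|\psi'\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Let $P=\|\psi'\|_{L^2}^2$ and $\varphi(x,y)=V''(y)(\psi(x+y)-\psi(x))^2$. Since $\|\psi(\cdot+y)-\psi\|_{L^2}\leq y\sqrt P$,
\begin{equation}\label{eq:phi bounds}
\int_0^N\varphi\dd x\leq CPy^{-s},\qquad\int_0^N(|\partial_x\varphi|+|\partial_y\varphi|)\dd x\leq CPy^{-s-1}.
\end{equation}
The function $h=\int_0^\infty\varphi(\cdot,y)\dd y$ has integral $\Sigma^2(\xi)$, by~\eqref{eq:transport}. Thus
\begin{equation}\label{eq:Q split}
\cQ(\psi)-\Sigma^2(\xi)=F[h]+\sum_{k\geq1}U_k,\qquad U_k=\sum_{j=1}^N\Bigl(\varphi(z_j,Y_{j,k})-\int_{k-1}^k\varphi(z_j,y)\dd y\Bigr).
\end{equation}
By~\eqref{eq:rotation}, \eqref{eq:phi bounds} and~\eqref{eq:moments}, we have $\|U_1\|_1\leq CP$ and, for $k\geq2$,
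\begin{equation}\label{eq:Uk}
\|U_k\|_1\leq CP\,\dE\bigl[(1+|Y_k-k|)\min(Y_k,k-1)^{-s-1}\bigr]\leq CPk^{-1-s/2}.
\end{equation}

It remains to bound $F[h]$. Every $u\in C^1(\dT_N)$ satisfies, for $y>0$,
\[
u(x)=\frac1y\int_0^yu(x-t)\dd t+\frac1y\int_0^y\int_0^ru'(x-t)\dd t\dd r .
\]
Both terms are superpositions of indicators of intervals of length at most $y$. The last bound in~\eqref{eq:moments} gives $\|F[u]\|_1\leq Cy^{s/2}(\|u\|_{L^1}/y+\|u'\|_{L^1})$. With $u=\varphi(\cdot,y)$, we get $\|F[\varphi(\cdot,y)]\|_1\leq CPy^{-1-s/2}$. For $y\leq1$ we use instead the trivial bound $2\|\varphi(\cdot,y)\|_{L^1}\leq CPy^{-s}$. Integrating in $y$ gives $\|F[h]\|_1\leq CP$.
\end{proof}

Every real mean-zero trigonometric polynomial $\psi$ is a transport. By~\eqref{eq:ibp}, \eqref{eq:transport} and Lemma~\ref{lem:hessian},
\begin{equation}\label{eq:G2}
\dE\,G[\psi]^2=\dE\,\cQ(\psi)+\|\psi'\|_{L^2}^2=2\beta c_s|\psi|_{1-a}^2+O(|\psi|_1^2).
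\end{equation}

\subsection{Proof of Theorem~\ref{thm:structure} and Corollary~\ref{cor:infinite}}
Let $\xi(x)=\cos(\theta x)$, with transport $\psi$, and write $F=F[\xi]$, $G=G[\psi]$ and $S_0=S_0(\theta)$. By~\eqref{eq:ibp}, \eqref{eq:transport}, \eqref{eq:G2} and Proposition~\ref{prop:loop},
\[
\dE F^2=\tfrac N2S_N(\theta),\qquad \dE[FG]=\tfrac N2S_0,\qquad\dE G^2=\tfrac N2(S_0+O(S_0^2)),\qquad\dE(F-G)^2\leq CNS_0^2 .
\]
The identity $F^2=2FG-G^2+(F-G)^2$ gives $S_N(\theta)=S_0+O(S_0^2)$. Cauchy--Schwarz gives $S_N(\theta)\geq S_0/(1+CS_0)$. Together with $S_N\leq C$, this proves~\eqref{eq:structure}. Then~\eqref{eq:variance} follows from~\eqref{eq:spectral}.

For the corollary, let $u\in C_c^\infty(\dR)$ and $\tilde u(\theta)=\int_\dR u(x)e^{-\ii\theta x}\dd x$. We have
\[
\Var\sum_{j\in\dZ}u(z_j)=\frac1N\sum_{\theta\in\Theta_N}S_N(\theta)|\tilde u(\theta)|^2 .
\]
Theorem~\ref{thm:rigidity} provides uniform integrability, so the left-hand side converges to the variance under $\mathrm{Riesz}_{s,\beta}$. Regard $S_N$ as a step function on $\dR$, and let $S$ be a weak-$*$ limit point in $L^\infty(\dR)$. Then $S$ satisfies~\eqref{eq:structure} almost everywhere, and the limiting variance is $(2\pi)^{-1}\int S|\tilde u|^2$ for every $u$. Hence $S$ is the spectral density.\qed

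\section{Central limit theorem}\label{sec:CLT}

\subsection{Interpolation along the heat flow}
Let $\xi\neq0$ be a real mean-zero trigonometric polynomial on $\dT_N$ with frequencies $|\theta|\leq2\pi$. For $r\geq0$, define $\xi_r$ by $\hat\xi_r(\theta)=e^{-r\theta^2}\hat\xi(\theta)$. Let $\chi_r$ be the transport of $\xi_r'$, so that $\hat\chi_r=-S_0\hat\xi_r$. Set
\begin{gather*}
F_r=F[\xi_r],\qquad B_r=F[\xi_r'],\qquad b_r=\Sigma(\xi_r'),\qquad v_r=\Sigma^2(\xi)-\Sigma^2(\xi_r)=2\int_0^rb_t^2\dd t,\\
R_r=B_r-G[\chi_r],\qquad X_r=\cQ(\chi_r)-b_r^2+\sum_{j=1}^N\chi_r'(z_j)^2,\qquad M_r=\sum_\theta|\theta|^{1-s}|\hat\xi_r(\theta)| .
\end{gather*}
Proposition~\ref{prop:loop} and Lemma~\ref{lem:hessian} give
\begin{equation}\label{eq:RX}
\|R_r\|_2^2+\|X_r\|_1\leq C\|\chi_r'\|_{L^2}^2\leq C|\xi_r|_{1+2a}^2 .
\end{equation}

\begin{lemma}\label{lem:flow}
Let $f$ be smooth, with $f''$ and $f'''$ bounded, and let $f_r(x)=\dE f(x+\sqrt{v_r}Z)$. For every $r_0\geq0$,
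\[
\dE f_{r_0}(F_{r_0})-\dE f(\Sigma(\xi)Z)=\int_{r_0}^\infty\Bigl(\dE\bigl[f_r''(F_r)(R_r^2-X_r)\bigr]+\mathrm{Err}_r\Bigr)\dd r,
\]
where $|\mathrm{Err}_r|\leq CM_r\bigl(\|f_r''\|_\infty|\xi_r|_{2+a}+\|f_r'''\|_\infty|\xi_r|_{1+a}^2\bigr)$.
\end{lemma}

\begin{proof}
\step{Step 1: rotation}
We have $\partial_rf_r=b_r^2f_r''$ and $\partial_rF_r=F[\xi_r'']$. The expectation of $f_r'(F_r)B_r$ is unchanged by a common rotation of the particles. Differentiating in the angle gives $\dE[f_r'(F_r)F[\xi_r'']]=-\dE[f_r''(F_r)B_r^2]$. With $W=f_r''(F_r)$, it follows that
\[
-\frac{\mathrm d}{\mathrm dr}\dE f_r(F_r)=\dE[W(B_r^2-b_r^2)].
\]
As $r\to\infty$, we have $F_r\to0$ uniformly, so $\dE f_r(F_r)\to\dE f(\Sigma(\xi)Z)$.

\step{Step 2: two integrations by parts}
Drop the index $r$ from $B,b,R,X,\chi$, and write $G=G[\chi]$ and $D=D_\chi$. Since $B^2=R^2+2BG-G^2$, the first identity in~\eqref{eq:ibp} gives
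\[
\dE[WB^2]=\dE[W(R^2+2DB-DG)]+\dE[(B+R)DW].
\]
By~\eqref{eq:transport}, $DB=b^2+F[\chi\xi_r'']$. By~\eqref{eq:ibp}, $DG=b^2+X+G[\chi\chi']$. Since $S_0$ is even, $\int\chi\xi_r'=0$, and so $DW=f_r'''(F_r)F[\chi\xi_r']$. This proves the formula, with
\[
\mathrm{Err}_r=\dE\bigl[W(2F[\chi\xi_r'']-G[\chi\chi'])\bigr]+\dE\bigl[f_r'''(F_r)(B+R)F[\chi\xi_r']\bigr].
\]

\step{Step 3: products}
Let $p,q\geq1-s$ and $\gamma\geq0$. For all frequencies $\eta$ and $\theta$,
\[
|\eta+\theta|^\gamma|\eta|^p|\theta|^q\leq2^\gamma\min(|\eta|,|\theta|)^{1-s}\max(|\eta|,|\theta|)^{p+q+\gamma-1+s}.
\]
Suppose that $u_1$ and $u_2$ have Fourier coefficients bounded by $C|\theta|^p|\hat\xi_r(\theta)|$ and $C|\theta|^q|\hat\xi_r(\theta)|$. Young's inequality then gives $|u_1u_2|_\gamma\leq CM_r|\xi_r|_{p+q+\gamma-1+s}$. In particular,
\[
|\chi\xi_r'|_a\leq CM_r|\xi_r|_{1+a},\qquad|\chi\xi_r''|_a+|\chi\chi'|_{1-a}\leq CM_r|\xi_r|_{2+a}.
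\]
Theorem~\ref{thm:structure} gives $\|F[u]\|_2\leq C|u|_a$ for every $u$. All frequencies here are at most $4\pi$. Hence~\eqref{eq:G2} gives $\|G[\chi\chi']\|_2\leq C|\chi\chi'|_{1-a}$, and~\eqref{eq:RX} gives $\|B+R\|_2\leq C|\xi_r|_{1+a}$. The bound on $\mathrm{Err}_r$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
We regard $\xi$ as a function on $\dT_N$, so that the mode $k$ has frequency $\theta=2\pi k/N$. Since $S_N\leq C$, removing the modes $|k|>N$ changes $\Fluct_N[\xi]$ by at most $CN^{s/2}\ve_\xi(N)$ in $L^2(\dP)$. We may therefore assume that $\xi$ is as in the previous subsection. Then $\Sigma^2(\xi)=N^s\sigma_{\leq N}^2(\xi)$.

For $n\geq0$, let $\Sigma_n^2$ be the contribution of the modes $2^{-n-1}N<|k|\leq2^{-n}N$ to $\Sigma^2(\xi)$. Then $\Sigma_n\leq CN^{s/2}\ve_\xi(2^{-n-1}N)$. It thus suffices to prove that
\begin{equation}\label{eq:goal}
\bigl|\dE f(F[\xi])-\dE f(\Sigma(\xi)Z)\bigr|\leq C\sum_{n\geq0}2^{-(1-s)n}\Sigma_n
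\end{equation}
for every smooth $1$-Lipschitz function $f$ with bounded derivatives.

We start the interpolation at $r_0=1$. By Theorem~\ref{thm:structure},
\[
|\dE f(F[\xi])-\dE f_1(F_1)|\leq\|F[\xi-\xi_1]\|_2+\sqrt{v_1}\leq C\sum_{n\geq0}2^{-n}\Sigma_n .
\]
Gaussian smoothing gives $\|f_r''\|_\infty\leq v_r^{-1/2}$ and $\|f_r'''\|_\infty\leq v_r^{-1}$. Since $b_r$ decreases, $v_r\geq rb_{r/2}^2$. Moreover, $|\xi_r|_{1+a+p}\leq C_pr^{-p/2}b_{r/2}$ for $p\geq0$. By~\eqref{eq:RX}, the integrand in Lemma~\ref{lem:flow} is therefore bounded in absolute value by
\[
C\bigl(r^{-a-1/2}b_{r/2}+r^{-1}M_r\bigr).
\]
The $n$th dyadic range contains at most $2^{1-n}N$ modes. Using Cauchy--Schwarz for $M_r$, we get
\[
b_{r/2}\leq C\sum_{n\geq0}2^{-n}e^{-r4^{-n}}\Sigma_n,\qquad M_r\leq C\sum_{n\geq0}2^{-(1-s/2)n}e^{-r4^{-n}}\Sigma_n .
\]
Finally, $\int_1^\infty r^{-a-1/2}e^{-r4^{-n}}\dd r\leq C2^{sn}$ and $\int_1^\infty r^{-1}e^{-r4^{-n}}\dd r\leq C(n+1)$. Since $1-s/2>1-s$, this proves~\eqref{eq:goal}.\qed

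\subsection{Sufficiency in Theorem~\ref{thm:CLT} and proof of the corollaries}
If $\xi\in H^{(1-s)/2}(\dT)$, then $\ve_\xi$ is bounded and tends to zero at infinity. By dominated convergence, the right-hand sides in Theorem~\ref{thm:rate} and in~\eqref{eq:variance} tend to zero. Also $\sigma_{\leq N}(\xi)\to\sigma(\xi)$. This proves the convergence in Theorem~\ref{thm:CLT}, and hence tightness.

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Condition~\eqref{eq:class} gives
\[
\ve_\xi(2^{-n}N)\leq\ell^{s/2}\min\bigl((2^{-n}K)^a,(2^{-n}K)^{\alpha-s/2}\bigr),\qquad n\in\dZ .
\]
The right-hand side of~\eqref{eq:variance} is at most $C\sum_{n\in\dZ}\min(2^{-n},1)^{1-s}\ve_\xi(2^{-n}N)^2$. Moreover,
\[
|\sigma(\xi)-\sigma_{\leq N}(\xi)|^2\leq C\sum_{n\leq0}\ve_\xi(2^{-n}N)^2\leq C\ell^sK^{2\alpha-s}.
\]
Both claims follow by summing these geometric series and the one in Theorem~\ref{thm:rate}. Each is dominated by its terms at $2^n\asymp1$ and $2^n\asymp K$. In the two equality cases, the $O(\log(2K))$ terms in between are comparable.
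\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For every $\xi_0$ as in part (1), we have $\ell^{-s}\sigma^2(\xi_0(\cdot/\ell))\to\sigma_0^2(\xi_0)$ as $\ell\to0$, by~\cite[Lemma~2.2(3)]{Bou21} and the end of its proof. For smooth $\xi_0$, the claim then follows from Corollary~\ref{cor:rates}. In general, let $u$ be a mollification of $\xi_0$. Theorem~\ref{thm:structure} gives
\[
\limsup_{N\to\infty}\,(N\ell_N)^{-s}\Var\Fluct_N[(\xi_0-u)(\cdot/\ell_N)]\leq C\sigma_0^2(\xi_0-u),
\]
and the right-hand side can be made arbitrarily small.

In part (2), $\hat\xi(k)=c_{s/2}|2\pi k|^{s/2-1}+O(k^{-2})$. Hence $\ve_\xi$ is bounded and $\sigma_{\leq N}^2(\xi)\sim c_{s/2}^2\log N/(2\pi\beta c_s)$. Divide the bound of Theorem~\ref{thm:rate} by $\sqrt{\log N}$.
\end{proof}

\section{Optimality}\label{sec:optimal}

\subsection{Necessity of the Sobolev condition}

\begin{lemma}\label{lem:anti}
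There exist $h_0,c_0\in(0,1)$, depending only on $s$ and $\beta$, with the following property. Let $\xi:\dT_N\to\dR$ be measurable, let $W=\exp(\ii\sum_{j=1}^N\xi(z_j))$ and let $v=\dE|W-\dE W|^2$. If $v\leq c_0$ and $|h|\leq h_0$, then
\[
m:=\int_0^N\bigl|e^{\ii(\xi(x+h)-\xi(x))}-1\bigr|^2\dd x\leq Cv .
\]
\end{lemma}

\begin{proof}
We forget the ordering and use the symmetric density proportional to $e^{-H}$ on $\dT_N^N$. Up to a constant, $H=\sum_{i<j}w(z_i-z_j)$, where $|w''(x)|\leq C\dist(x,N\dZ)^{-s-2}$. Let $\mathbf e_j$ be the $j$th basis vector, and set
\[
\delta_j\Phi=\Phi(z+h\mathbf e_j)-\Phi(z),\qquad\pi_j^\pm=\bigl(1+e^{H(z\pm h\mathbf e_j)-H(z)}\bigr)^{-1},\qquad\omega(x)=e^{\ii(\xi(x+h)-\xi(x))}-1 .
\]
The function $\pi_j^+e^{-H}$ at $z$ equals $\pi_j^-e^{-H}$ at $z+h\mathbf e_j$. Therefore $U_j=\overline{\omega(z_j-h)}\pi_j^--\overline{\omega(z_j)}\pi_j^+$ satisfies
\begin{equation}\label{eq:discrete ibp}
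\dE[U_j\Phi]=\dE\bigl[\overline{\omega(z_j)}\pi_j^+\delta_j\Phi\bigr]\qquad\text{for bounded }\Phi .
\end{equation}
Let $U=\sum_jU_j$ and $X=\sum_j|\omega(z_j)|^2\pi_j^+$. Since $\delta_jW=\omega(z_j)W$, we have $\dE[UW]=\dE[XW]$. Also $\dE U=0$ and $|\dE W|^2=1-v$. By Cauchy--Schwarz,
\begin{equation}\label{eq:anti}
\sqrt{1-v}\,\dE X\leq\sqrt v\,(\|U\|_2+\|X\|_2).
\end{equation}
We estimate the three quantities in turn.

First, $\dE X=m\,\dE\pi_1^+$ by rotation invariance. Return to ordered labels for a moment. If both gaps adjacent to $z_0$ exceed $2h_0$, then moving $z_0$ by $h$ changes $H$ by at most $C\sum_{k\geq1}(Y_{0,k}^{-s-1}+Y_{-k,k}^{-s-1})$. By~\eqref{eq:moments}, this sum has bounded mean, and the gap condition has probability at least $3/4$ for small $h_0$. Markov's inequality gives $\dE X\geq cm$.

Second, $0\leq X\leq\sum_j|\omega(z_j)|^2$. Since $S_N\leq C$ and $|\omega|\leq2$, we get $\|X\|_2^2\leq m^2+Cm$.

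Third, $\sum_j\dE|U_j|^2\leq4m$. For $i\neq j$, the difference $\delta_j\pi_i^\pm$ is bounded both by $1$ and by a second difference of $w$ at $z_i-z_j$. Hence $|\delta_j\pi_i^\pm|\leq C(1+\dist(z_i,z_j))^{-s-2}$. Applying~\eqref{eq:discrete ibp} to $\Phi=\overline{U_i}$ gives
\[
|\dE[U_j\overline{U_i}]|\leq C\,\dE\frac{|\omega(z_j)|^2+|\omega(z_i)|^2+|\omega(z_i-h)|^2}{(1+\dist(z_i,z_j))^{s+2}} .
\]
By~\eqref{eq:rotation} and~\eqref{eq:moments}, the sum over $i\neq j$ is at most $Cm\sum_k\dE Y_k^{-s-2}\leq Cm$. So $\|U\|_2^2\leq Cm$.

Inequality~\eqref{eq:anti} now reads $cm\sqrt{1-v}\leq C\sqrt v\,(m+\sqrt m)$. For small $c_0$, this gives $m\leq Cv$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:CLT}]
Assume tightness. In this proof, integrals are over $\dT$ and constants may depend on $\xi$.

\step{Step 1: a truncated modulus of continuity}
For every $\delta\in(0,c_0)$, there is $t_0>0$ such that $\exp(\ii t\sum_j\xi(x_j))$ has variance at most $\delta$ for all $N\geq2$ and $|t|\leq t_0N^{-s/2}$. Apply Lemma~\ref{lem:anti} to $t\xi(\cdot/N)$ and average over these $t$. We obtain
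\[
\int\min\bigl(1,t_0^2N^{-s}|\xi(x+u)-\xi(x)|^2\bigr)\dd x\leq C(s,\beta)\,\delta/N,\qquad|u|\leq h_0/N .
\]
Take $N=\lfloor h_0/h\rfloor$ and $\delta$ small. This provides $\Lambda>0$ such that
\begin{equation}\label{eq:modulus}
\int\min\bigl(1,\Lambda^{-2}h^s|\xi(x+u)-\xi(x)|^2\bigr)\dd x\leq h/8,\qquad|u|\leq h\leq h_0/2 .
\end{equation}

\step{Step 2: removing the truncation}
Let $\mu(\lambda)$ be the measure of $\{|\xi|>\lambda\}$, and suppose that $\mu(\lambda)\leq h/2$. If $|\xi(x)|>\lambda+\Lambda h^{-s/2}$, then the integrand in~\eqref{eq:modulus} equals one for at least half of the $u\in[0,h]$. Averaging over $u$ gives $\mu(\lambda+\Lambda h^{-s/2})\leq h/4$.

Iterating along $h=2^{-n}h_0$, $n\geq1$, we find $\mu(\lambda)\leq C\lambda^{-2/s}$. As $2/s>2$, it follows that $\xi\in L^2(\dT)$ and $\int_{|\xi|>\lambda}\xi^2\leq C\lambda^{2-2/s}$. Take $\lambda=\Lambda h^{-s/2}/2$. Together with~\eqref{eq:modulus}, this yields
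\[
\int|\xi(x+u)-\xi(x)|^2\dd x\leq\tfrac18\Lambda^2h^{1-s}+8\int_{|\xi|>\lambda}\xi^2\leq Ch^{1-s},\qquad|u|\leq h\leq h_0/2 .
\]
Averaging over $|u|\leq h=1/M$ and using Parseval's identity shows that $\ve_\xi(M)$ is bounded for large $M$. It is bounded for the remaining $M$ because $\xi\in L^2(\dT)$.

\step{Step 3: conclusion}
By Theorem~\ref{thm:rate}, $N^{-s/2}\Fluct_N[\xi]$ stays within a bounded $W_1$ distance of $\cN(0,\sigma_{\leq N}^2(\xi))$. If $\sigma_{\leq N}(\xi)$ tended to infinity, then $N^{-s/2}\Fluct_N[\xi]/\sigma_{\leq N}(\xi)$ would converge in law to $\cN(0,1)$. No centering could then make $N^{-s/2}\Fluct_N[\xi]$ tight. Hence $\sigma(\xi)<\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}
We use the notation of Section~\ref{sec:CLT}, with $\xi(x)=\cos(\theta x)$ on $\dT_N$ and $\theta=2\pi/N$. Let
\[
P_r=\|\chi_r'\|_{L^2}^2=\tfrac N2\theta^2S_0(\theta)^2e^{-2r\theta^2}=S_0(\theta)b_r^2 .
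\]
The ratio $X_r/P_r$ does not depend on $r$. Below, $\zeta$ is the Riemann zeta function, and $\zeta(s)<0$.

\step{Step 1: the quadratic term}
We claim that
\begin{equation}\label{eq:X limit}
\limsup_{N\to\infty}\bigl\|X_r/P_r-2\beta s(s+1)\zeta(s)\bigr\|_1\leq1+s(s+1)\leq3 .
\end{equation}
Use~\eqref{eq:Q split} with $\psi=\chi_r$. The function $h$ is nonnegative, has mean $b_r^2/N$, and has only the frequencies $0$ and $\pm2\theta$. By Theorem~\ref{thm:structure}, $\|F[h]\|_2\leq Cb_r^2N^{s/2-1}=o(P_r)$.

Let $\omega_j=\chi_r'(z_j)^2/P_r=\frac2N\sin^2(\theta z_j)$. Then $\sum_{j=1}^N\omega_j\to1$ in $L^1(\dP)$, which accounts for the term $1$ in~\eqref{eq:X limit}. For fixed $k$, Taylor's formula and $y^2V''(y)=s(s+1)V(y)$ give
\[
\frac{U_k}{P_r}=s(s+1)\sum_{j=1}^N\omega_j\Bigl(V(k)-\int_{k-1}^kV+V'(k)(Y_{j,k}-k)+E_{j,k}\Bigr)+o(1)
\]
in $L^1(\dP)$, where $E_{j,k}=V(Y_{j,k})-V(k)-V'(k)(Y_{j,k}-k)\geq0$. Summation by parts and~\eqref{eq:moments} give
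\[
\Bigl\|\sum_{j=1}^N\omega_j(Y_{j,k}-k)\Bigr\|_1=\Bigl\|\sum_{j=1}^N(\omega_{j-k}-\omega_j)(Y_j-j)\Bigr\|_1\leq CkN^{s/2-1}\longrightarrow0 .
\]
By rotation invariance, $\sum_{j,k}\dE[\omega_jE_{j,k}]=\dE H/N$. In gap coordinates $\gamma$, the energy $H$ is convex and vanishes at $\mathbf 1=(1,\ldots,1)$. Hence $\dE H\leq\dE[\nabla H\cdot(\gamma-\mathbf 1)]=N-1$, by integration by parts on the simplex. Finally, $\sum_{k\geq1}(V(k)-\int_{k-1}^kV)=2\beta\zeta(s)$. By~\eqref{eq:Uk}, the contribution of large $k$ is small uniformly in $N$. This proves~\eqref{eq:X limit}.

\step{Step 2: convex test functions}
Write $\Sigma=\Sigma(\xi)\asymp N^{s/2}$. Let $f(x)=x^2/2$ or $f(x)=\Sigma\sqrt{\Sigma^2+x^2}$. In both cases,
\[
(1+x^2/\Sigma^2)^{-3/2}\leq f''(x)\leq1,\qquad|f'''|\leq C/\Sigma .
\]
For large $N$, Theorem~\ref{thm:structure} gives $\dE(F_r+\sqrt{v_r}Z)^2\leq2\Sigma^2$ for all $r$. Jensen's inequality then gives $\dE f_r''(F_r)\geq3^{-3/2}$. We discard the nonnegative term $f_r''(F_r)R_r^2$ and use~\eqref{eq:X limit} to get
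\[
\dE[f_r''(F_r)(R_r^2-X_r)]\geq P_r\bigl(2\cdot3^{-3/2}\beta s(s+1)|\zeta(s)|-3-o(1)\bigr)\geq P_r
\]
for $\beta\geq\beta_0(s)$ and large $N$. In Lemma~\ref{lem:flow}, we have $|\mathrm{Err}_r|\leq CN^{3s/2-3}e^{-2r\theta^2}\leq CN^{-s/2}P_r$. Taking $r_0=0$, we conclude that
\[
\dE f(F[\xi])-\dE f(\Sigma Z)\geq\frac12\int_0^\infty P_r\dd r\geq cN^{2s-1}.
\]
The first choice of $f$ gives the variance bound. The second is $\Sigma$-Lipschitz, so it gives $W_1(F[\xi],\Sigma Z)\geq cN^{3s/2-1}$. Dividing by $N^{s/2}$ completes the proof.\qed

\begin{thebibliography}{AHMP24}

\bibitem[AHMP24]{AHMP24} J.~Angst, R.~Herry, D.~Malicet and G.~Poly. Sharp total variation rates of convergence for fluctuations of linear statistics of $\beta$-ensembles. arXiv:2403.17211.

\bibitem[BEY14]{BEY14} P.~Bourgade, L.~Erd\H{o}s and H.-T.~Yau. Universality of general $\beta$-ensembles. \emph{Duke Math. J.} 163, 2014.

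\bibitem[BL76]{BL76} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 1976.

\bibitem[BL00]{BL00} S.~G.~Bobkov and M.~Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10, 2000.

\bibitem[Bou21]{Bou21} J.~Boursier. Optimal local laws and central limit theorem for the circular Riesz gas. arXiv:2112.05881, revised version.

\bibitem[Bou22]{Bou22} J.~Boursier. Decay of correlations and thermodynamic limit for the circular Riesz gas. arXiv:2209.00396, revised version.

\bibitem[DE01]{DE01} P.~Diaconis and S.~N.~Evans. Linear functionals of eigenvalues of random matrices. \emph{Trans. Amer. Math. Soc.} 353, 2001.

\bibitem[FTW19]{FTW19} R.~Feng, G.~Tian and D.~Wei. The Berry--Esseen theorem for circular $\beta$-ensemble. arXiv:1905.09448.

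\bibitem[GM87]{GM87} M.~Gromov and V.~D.~Milman. Generalization of the spherical isoperimetric inequality to uniformly convex Banach spaces. \emph{Compositio Math.} 62, 1987.

\bibitem[Joh98]{Joh98} K.~Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91, 1998.

\bibitem[LLW19]{LLW19} G.~Lambert, M.~Ledoux and C.~Webb. Quantitative normal approximation of linear statistics of $\beta$-ensembles. \emph{Ann. Probab.} 47, 2019.

\bibitem[LR26]{LR26} R.~Lachi\`eze-Rey. From smooth to discontinuous kernels: a variance transfer principle for hyperuniform processes. arXiv:2606.22940.

\bibitem[Mau91]{Mau91} B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.} 1, 1991.

\bibitem[Mec08]{Mec08} E.~Meckes. Linear functions on the classical matrix groups. \emph{Trans. Amer. Math. Soc.} 360, 2008.

\bibitem[Mer68]{Mer68} N.~D.~Mermin. Crystalline order in two dimensions. \emph{Phys. Rev.} 176, 1968.

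\bibitem[MP22]{MP22} A.~Magazinov and R.~Peled. Concentration inequalities for log-concave distributions with applications to random surface fluctuations. \emph{Ann. Probab.} 50, 2022.

\bibitem[Pei26]{Pei26} Y.~R.~Pei. Uniform displacement bounds and Gibbs limits for periodic one-dimensional Riesz gases. arXiv:2609.28503.

\bibitem[PS25]{PS25} L.~Peilen and S.~Serfaty. Local laws and fluctuations for super-Coulombic Riesz gases. arXiv:2511.18623.

\bibitem[Zha26]{Zha26} A.~Zhang. Almost-optimal bulk regularity conditions in the CLT for G$\beta$E. arXiv:2610.24211.

\end{thebibliography}
\end{document}
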